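# Exact spiraling elliptic solitons in an isotropic nonlocal medium, and their absence for generic response functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spiraling elliptic solitons in isotropic nonlocal media have been predicted from variational and numerical approximations. We study their existence in the full nonlocal nonlinear Schrödinger equation. For the bounded, decaying response $J_0(r)$ we construct exact spiraling elliptic solitons with every orbital angular momentum per unit power between 0 and 2. We then prove that such behavior is exceptional. A generic positive-definite, exponentially decaying response supports no exponentially localized spiraling soliton, whatever its shape, power, rotation velocity or degree of nonlocality. This holds almost surely for arbitrarily small random broadenings of the Gaussian response. We also show that, for a positive-definite response, no spiraling soliton minimizes the Hamiltonian at fixed power and angular momentum.

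## 1. Introduction

Self-trapped beams with elliptic spots are usually associated with some anisotropy, such as the rectangular boundary of a lead glass sample [1]. Desyatnikov et al. [2] found that orbital angular momentum (OAM) can take its place, at the price of a steady rotation. Liang, Shou and Guo [3,4] extended this idea to nonlocal media. With a Gaussian response and a Gaussian trial function, they obtained spiraling elliptic solitons and concluded that these are stable for every nonzero degree of nonlocality. Numerical profiles were computed later [5], and related rotating beams have been traced numerically from internal modes of stationary solitons [6,7]. Exact solutions [8] are available in the Snyder–Mitchell model [9], where the induced index is an unbounded parabola. To our knowledge, exact existence has not been established or excluded for a response that decays at infinity.

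On the other hand, spinning solitons are expected to radiate in general [10]. Sigal [11] showed that quasiperiodic solutions are generically destroyed by perturbations. Embedded eigenvalues of linear operators are generically absent [12], and their persistence requires one set of conditions for each open channel [13].

In this paper we prove two results. Theorem 1 gives exact spiraling elliptic solitons for one decaying isotropic response. Theorem 2 excludes all spiraling solitons for generic exponentially decaying, positive-definite responses. Its proof combines the golden-rule idea of [11–13] with a Sard–Smale dimension count [14]. The new difficulty is that only a radial kernel may be varied, and it acts through the intensity of an unknown soliton of arbitrary size.

## 2. The exact solution of the spiraling elliptic soliton

After rescaling $z$ and $R$, the nonlocal nonlinear Schrödinger equation (NNLSE) of [3] reads

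$$i\partial_z\psi+\Delta\psi+(R*|\psi|^2)\psi=0,\qquad x\in\mathbb R^2,\tag{1}$$

with $R$ real and radial. We call $\psi=e^{i\lambda z}u(r,\theta-\Omega z)$ a *spiraling soliton* if $\Omega\neq0$, the intensity $\rho=|u|^2$ is not radial, and $u\in H^1\cap L^2_\tau$ for some $\tau>0$. Here $L^2_\tau=\{f:e^{\tau r}f\in L^2\}$. After a reflection we may take $\Omega>0$. The profile solves

$$Au=Vu,\qquad A=-\Delta+\lambda-\Omega L,\quad L=-i\partial_\theta,\quad V=R*\rho.\tag{2}$$

Elliptic estimates on unit disks, whose constants grow only polynomially in $r$, show that $u$ is smooth and that its derivatives decay exponentially. The power and the OAM are $P=\int\rho$ and $M=\int\bar uLu$.

We write $f_m(r)$ for the coefficient of $e^{im\theta}$ in $f$. The *degree* of $f$ is the supremum of $|m|$ with $f_m\not\equiv0$. The addition theorem for Bessel functions gives

$$F_s:=J_0(s|\cdot|)*\rho=\sum_jc_j(s)J_j(sr)e^{ij\theta},\qquad c_j(s)=\int\rho\,J_j(sr)e^{-ij\theta}\,dx.\tag{3}$$

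In this section we take $R=J_0(r)$, so that $V=F_1$. We look for an elliptic beam that induces the round waveguide $V=gJ_0(r)$, with $g>0$. Since $\Delta J_0=-J_0$, the substitution $u=e^{gJ_0}U$ gives

$$\int\big(|\nabla u|^2-gJ_0|u|^2\big)=\int e^{2gJ_0}\big(|\nabla U|^2-g^2J_1^2|U|^2\big).\tag{4}$$

The function $rJ_1^2$ is bounded and has mean value $1/\pi$. Hence (4) is negative for a sufficiently wide $U$ in any angular sector.

The operator $-\Delta-gJ_0$ has essential spectrum $[0,\infty)$. It therefore has a simple lowest eigenvalue $-\lambda_m<0$ in each of the sectors $m=0,2$, and the centrifugal term makes $\lambda_0>\lambda_2$. The normalized modes $\phi_m(r)e^{im\theta}$, with $\phi_m>0$, decay exponentially and depend continuously on $g$. We show that their overlap

$$I(g)=\int_0^\infty\phi_0\phi_2J_2(r)\,r\,dr$$

changes sign.

**Deep waveguide.** Put $y=g^{1/4}x$. After adding $g$ and dividing by $g^{1/2}$, the operator becomes $-\Delta_y+W_g$, where $W_g=g^{1/2}(1-J_0)$. This potential tends locally uniformly to $|y|^2/4$ and satisfies

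$$C^{-1}\min(|y|^2,g^{1/2})\le W_g\le|y|^2/4.$$

As $g\to\infty$, the rescaled modes $U_m$ are therefore compact in $L^2$ and converge to the lowest oscillator modes, together with their energies. By lower semicontinuity the kinetic and potential energies converge separately, so $W_g^{1/2}U_m$ also converges in $L^2$. The ratio $J_2/(1-J_0)$ is bounded and tends to $1/2$ at $r=0$. Thus $g^{1/2}I(g)$ has a positive limit.

**Shallow waveguide.** Use (4) with $y=g^2x$ and $t=|y|$. As $g\to0$, the weight $e^{2gJ_0}$ tends uniformly to 1. The potential becomes $-[rJ_1^2]_{r=t/g^2}/t$, and the bracket tends weak-* to $1/\pi$.

Multiplication by $t^{-1/2}$ is compact from $H^1$ to $L^2$. Hence the normalized minimizers $U_m$ are bounded in $H^1$, and their weak limits minimize the Coulomb problem $-\Delta-1/(\pi t)$ in the same sector. No norm is lost because the Coulomb minimum is negative. The energies converge, so the convergence is strong in $H^1$.

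Set $Z=U_0U_2$. By the Cauchy–Schwarz inequality, $Z$ and $t^{1/2}(Z_t+2Z/t)$ converge in $L^1(dt)$. The limit $Z_*$ of $Z$ is positive. Up to a positive factor,

$$I=\int Z\,\big[1+2gJ_0+O(g^2J_0^2)\big]J_2\,r\,dr .$$

The third term is $O(1)$. Since $J_2=-r(J_1/r)'$, the first term equals

$$g^{-1}\int t^{1/2}(Z_t+2Z/t)\,[\sqrt rJ_1]_{r=t/g^2}\,dt=o(1/g),$$

because $\sqrt rJ_1$ is bounded and has mean zero. The function $rJ_0J_2$ has mean $-1/\pi$, so the second term is $-\frac{2}{\pi g}\big(\int Z_*dt+o(1)\big)$. Thus $I(g)<0$ for small $g$.

**The soliton.** By continuity, $I(g_*)=0$ for some $g_*>0$. At this depth, and for $0<\alpha<1$, set

$$\psi=\sqrt P\,e^{i\lambda_0z}\Big[\sqrt{1-\alpha}\,\phi_0+\sqrt\alpha\,\phi_2\,e^{2i(\theta-\Omega z)}\Big],\qquad\Omega=\frac{\lambda_0-\lambda_2}{2}.\tag{5}$$

This solves the linear equation with potential $g_*J_0$. Its intensity contains only the harmonics $0,\pm2$, and $c_{\pm2}(1)$ is proportional to $I(g_*)=0$. By (3), the induced index is $P[(1-\alpha)\gamma_0+\alpha\gamma_2]J_0(r)$, where

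$$\gamma_m=\int J_0\phi_m^2\,dx=\big(\|\nabla(\phi_me^{im\theta})\|^2+\lambda_m\big)/g_*>0 .$$

So (5) solves Eq. (1) at the critical power and OAM

$$P_c=\frac{g_*}{(1-\alpha)\gamma_0+\alpha\gamma_2},\qquad M_c=2\alpha P_c.\tag{6}$$

The two principal second moments differ, since $\int\rho\,r^2\cos2\theta$ is a positive multiple of $\int\phi_0\phi_2r^3dr$.

The Fourier transform of $J_0$ is a positive measure, so replacing $\hat\phi_0$ by $|\hat\phi_0|$ cannot raise the energy. Hence $\hat\phi_0\ge0$, and $\phi_0$ has a unique, nondegenerate global maximum at the origin. This persists for the intensity when $\alpha$ is small. Its Hessian there is anisotropic, because $\phi_2\sim Cr^2$ with $C>0$. We have proved the following.

**Theorem 1.** *For $R=J_0(r)$ and every value $M/P\in(0,2)$, Eq. (1) has the exact spiraling soliton (5)–(6), whose principal widths are unequal. For small $M/P$ its intensity has a unique global maximum, near which the level curves are asymptotically noncircular ellipses.*

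## 3. Analytic stability analysis of spiraling solitons

Fix $\mu>0$. Let $\mathcal K$ be the complete metric space of real radial responses with $\hat R\ge0$ and finite norm $\|e^{\mu r}R\|_{L^1}$. For small $\mu$ it contains the Gaussian, the exponential and the diffusive ($K_0$) responses. We use the pairing $\langle a,b\rangle=\mathrm{Re}\int\bar ab$ and the symmetric real-linear operator

$$\mathcal Vv=Vv+2u\,R*\mathrm{Re}(\bar uv).$$

On the $m$th harmonic, $A=-\Delta-E_m$ with $E_m=\Omega m-\lambda$.

### 3.1 The energy criterion

Stability was inferred in [3] from a minimum of the Hamiltonian $H=\int(|\nabla\psi|^2-\frac12V|\psi|^2)$ within the trial family, at fixed $P$ and $M$. The second variation of $H+\lambda P-\Omega M$ is $2\langle v,(A-\mathcal V)v\rangle$. For $R\in\mathcal K$, and for $R=J_0$, it is at most $2\langle v,(A+\|V\|_\infty)v\rangle$.

Take $v=\chi_0(r/m)e^{im\theta}$ with $\chi_0\in C_c^\infty(1,2)$. The bound is then at most $2(C-\Omega m)\|v\|^2$, and different $m$ are orthogonal. So the second variation is negative on a space of infinite dimension. The two constraints are independent, because $\rho$ is not radial, and they remove only two dimensions. Hence *no spiraling soliton is a local minimizer of $H$ at fixed $P$ and $M$.*

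We now turn to stability under changes of the response. Let $h_l=\exp(-r^2/2b_l^2)$, where the widths $b_l$ are distinct and converge to a positive limit, and let $\mathcal H$ be their real span. We will show that a soliton can survive a perturbation in $\mathcal H$ only under infinitely many conditions.

### 3.2 Estimates and the far field

Let $u$ be a spiraling soliton for $R\in\mathcal K$. Choose $\eta>0$ so small that $V$, $u$ and the first two derivatives of $u$ are $O(e^{-2\eta r})$. With $\langle x\rangle=(1+r^2)^{1/2}$, define

$$\mathcal E=L^2_\eta,\qquad\|v\|_{\mathcal Z}=\|\langle x\rangle^{-3}v\|,\qquad\|v\|_{\mathcal Y}=\|\nabla v\|+\|v\|_{L^2(r<1)}.$$

Hardy's inequality gives $\|\langle x\rangle^{-2}v\|\le C\|v\|_{\mathcal Y}$, so $\mathcal Y$ embeds compactly in $\mathcal Z$. The operator $\mathcal V:\mathcal Z\to\mathcal E$ is bounded. We use four facts.

**(a)** Suppose that $(\Delta+E)v\in L^2_\tau$ and that $v$ has a single harmonic. By variation of parameters, for $r>1$ the function $v$ is a solution of the homogeneous equation plus a remainder. The remainder and its first two derivatives lie in $L^2_{\tau'}$ for every $\tau'<\tau$.

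**(b)** For real $|E|\ge1$, Agmon's estimate [15, Appendix A] states that
$$\|\langle x\rangle^{-1}(-\Delta-E-i0)^{-1}\langle x\rangle^{-1}\|\le C|E|^{-1/2}.$$

**(c)** If $v\in\mathcal Y$ and $Av\in\mathcal E$, then, with $C$ independent of $\lambda$ and $\Omega$,
$$\|v\|_{\mathcal Y}\le C\big(\|Av\|_{\mathcal E}+\|v\|_{\mathcal Z}\big).\tag{7}$$
Indeed, by (a) each $v_m$ decays exponentially, apart from a possible multiple of $r^{-|m|}$ when $E_m=0$. The virial identity $\|\nabla v\|^2=\langle Av,v+x\cdot\nabla v\rangle$ therefore holds in each harmonic with no boundary term. Summing over harmonics gives (7).

**(d)** If $\sigma\in L^1$ and $\int\sigma\,(h_l*\rho)=0$ for all $l$, then $\int\sigma F_s=0$ for all real $s$. To see this, put $K(y)=\int\sigma(x)\rho(x-y)dx$. The function $\int e^{-t|y|^2}K$ is analytic for $\mathrm{Re}\,t>0$, and its zeros accumulate there. So it vanishes, and so do the circular means of $K$.

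Next we identify the tail of $u$, in the spirit of [16]. Let $v$ and its first two derivatives lie in $L^2_{\tau'}$, with $\tau'>\tau>0$. After a Fourier transform in $x_2$,

$$e^{\tau x_1}(\Delta+E)e^{-\tau x_1}=(\partial_1-\tau-\nu)(\partial_1-\tau+\nu),\qquad\nu^2=\xi_2^2-E,\quad\mathrm{Re}\,\nu\ge0 .$$

On decaying functions, the inverse of the first factor has norm at most $1/\tau$ on $L^1$. The inverse of the second has norm at most 1 from $L^1$ to $L^\infty$. Apply the Minkowski and Cauchy–Schwarz inequalities, and average the squared result over the direction of the $x_1$ axis. For every real $E$ this gives

$$\|\langle x\rangle^{-1}\omega_\tau v\|\le\frac\pi\tau\|\langle x\rangle\,\omega_\tau(\Delta+E)v\|,\qquad\omega_\tau=I_0(2\tau r)^{1/2}.\tag{8}$$

The weight is radial, so (8) can be summed over harmonics with $E=E_m$.

Let $\kappa=\sup\{\tau:u\in L^2_\tau\}$. If $\kappa$ were infinite, (8) with large $\tau$ would give $u=0$. Thus $\kappa<\infty$ and $Vu\in L^2_{\kappa+\eta}$.

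Choose $\epsilon_0\in(0,\eta/3)$ so that no $\sqrt{-E_m}$ lies in $(\kappa,\kappa+3\epsilon_0]$. By (a), each $u_m$ with $E_m\ne-\kappa^2$ lies in $L^2_{\kappa+3\epsilon_0}$. By (8) with $\tau=\kappa+2\epsilon_0$, the sum of these harmonics lies in $L^2_{\kappa+\epsilon_0}$. The definition of $\kappa$ then forces $E_{m_0}=-\kappa^2$ for one $m_0$, and

$$u-a\chi(r)K_{m_0}(\kappa r)e^{im_0\theta}\in L^2_{\kappa+\epsilon_0},\qquad a\ne0.\tag{9}$$

Here $\chi$ is a smooth cutoff, equal to 0 for $r<1$ and to 1 for $r>2$.

### 3.3 The linearized problem

Let $d\in\{1,2,\dots,\infty\}$ be the degree of $\rho$. Define

$$T(v,\lambda',\Omega')=(A-\mathcal V)v+(\lambda'-\Omega'L)u$$

for real $\lambda',\Omega'$ and for those $v\in\mathcal Y$ with $Av\in\mathcal E$ and $\deg\mathrm{Re}(\bar uv)\le d$. We give this domain the graph norm. By (7) and compactness, $T$ has a finite-dimensional kernel and a closed range in $\mathcal E$. The perturbations that the soliton survives to first order form the space

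$$\mathcal H_u=\{h\in\mathcal H:(h*\rho)u\in\mathrm{Ran}\,T\}.$$

**Proposition.** *$\mathcal H_u$ has infinite codimension in $\mathcal H$.*

Suppose that the codimension is a finite number $p$. We reach a contradiction in Section 3.4 if $d=\infty$, and in Section 3.5 if $d<\infty$.

### 3.4 Intensities of infinite degree

**A scattering solution.** Let $G$ act on the $m$th harmonic as $(-\Delta-E_m-i0)^{-1}$. If $E_m=0$, let it act as convolution with $-(2\pi)^{-1}\log r$. Each of these operators is compact from $\mathcal E$ to $\mathcal Z$, and by (b) so is $G$. Hence $1-\mathcal VG$ is Fredholm on $\mathcal E$. Its range has a finite codimension $n_0$, and we fix a bounded right inverse on that range.

Infinitely many $m$ satisfy $E_m=k_m^2>0$ and $\rho_{m-m_0}\not\equiv0$. Take $N=n_0+p+5$ of them, all large, and put

$$w^0=\sum_mt_m\beta_mJ_m(k_mr)e^{im\theta},\qquad t_m\in\mathbb R,\quad|\beta_m|=1.$$

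The phases $\beta_m$ are specified below. Under $n_0$ linear conditions on $t$ we can solve $(1-\mathcal VG)f=\mathcal Vw^0$. Then $w=w^0+Gf$ satisfies $Aw=f=\mathcal Vw$.

We impose $p+4$ further real linear conditions:

- $\int f=0$;
- $\langle w,u\rangle=\langle w,Lu\rangle=0$;
- $\langle w,(h*\rho)u\rangle=0$ for $h$ in a fixed complement of $\mathcal H_u$.

There is a solution with $\max|t_m|=1$, and it satisfies $\|f\|_{\mathcal E}\le CN$.

Integration by parts in each harmonic shows that $w$ is orthogonal to $\mathrm{Ran}\,T$. The condition $\int f=0$ removes the only possible boundary term, which arises when $E_0=0$. So $\langle w,(h*\rho)u\rangle=0$ for all $h\in\mathcal H$. By (d) and analytic continuation,

$$\int(\bar uw+u\bar w)F_s\,dx=0,\qquad|\mathrm{Im}\,s|<\kappa.\tag{10}$$

Choose $m$ with $|t_m|=1$. Put $k=k_m$, $j=m-m_0$ and $s=k+i(\kappa-\epsilon)$, and let $\epsilon\downarrow0$. The function $F_s$ is analytic for $|\mathrm{Im}\,s|<2\kappa$ and is $O(e^{|\mathrm{Im}\,s|r})$. Replacing $u$ by its tail (9) therefore changes the left side of (10) by a function analytic at $\epsilon=0$.

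**The other harmonics of $w$ give a smooth contribution.** We have

$$e^{isr}F_s=\frac1{2\pi}\int_0^{2\pi}e^{isr(1+\cos\varphi)}\,\hat\rho\big(s\,\mathbf e_{\theta+\varphi}\big)\,d\varphi,$$

where $\mathbf e_\theta$ is the unit vector at angle $\theta$. Since $\mathrm{Im}\,s>0$, this is a symbol of order zero for $r\ge1$: its $l$th $r$-derivative is $O(r^{-l})$, and the same holds after any differentiations in $\theta$ and $s$.

The harmonics $m'\ne m$, and all $\epsilon$-derivatives of their contribution, thus give sums of integrals

$$\int w_{m'}e^{-i\zeta r}B_{m'}\,r\,dr,\qquad\zeta=k-i\epsilon,$$

and of the same integrals with $\bar w_{m'}$. The $B_{m'}$ are symbols of finite order, supported in $r\ge1$, whose seminorms decay faster than any power of $|m'|$.

In the harmonic $m'$, the operator $A$ maps $e^{-i\zeta r}B$ to $e^{-i\zeta r}[(\zeta^2-E_{m'})B+\tilde B]$. Here $\tilde B$ is one order lower than $B$, at the cost of a factor $C(1+m'^2)$. For small $\epsilon$ we have $|\zeta^2-E_{m'}|\ge\Omega/2$. Integrating by parts with $Aw=f\in\mathcal E$ therefore lowers the order of $B$ by one, up to a bounded term.

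After finitely many steps the order is $-5$, and the sums converge absolutely and uniformly in $\epsilon$. So this contribution is $C^\infty$ up to $\epsilon=0$.

**The harmonic $m$ gives a singular contribution.** By (3) it contributes

$$2\pi\int\chi K_{m_0}(\kappa r)J_j(sr)\big[\bar a\,C_+(s)w_m+a\,C_-(s)\bar w_m\big]r\,dr,\qquad C_\pm(s)=\int\rho J_j(sr)e^{\pm ij\theta}dx.\tag{11}$$

The functions $C_\pm$ are analytic near $\epsilon=0$. They do not vanish identically, because $\rho_j\not\equiv0$. So for some integer $n\ge0$,

$$(\bar aC_+,aC_-)=(\xi_+,\xi_-)\epsilon^n+O(\epsilon^{n+1}),\qquad(\xi_+,\xi_-)\ne0.$$

These numbers depend only on $u$ and $m$. We may therefore have chosen each $\beta_m$ in advance so that $|\xi_+\beta_m+\xi_-\bar\beta_m|=|\xi_+|+|\xi_-|$.

Up to an exponentially small term,

$$w_m=t_m\beta_mJ_m(kr)+\gamma H^{(1)}_m(kr),\qquad\gamma=\frac{i\pi}2\int J_m(kr)f_m\,r\,dr .$$

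Since $k_m=O(\sqrt m)$, dominated convergence gives $|\gamma|\le CN\|e^{-\eta r}J_m(k_mr)\|\to0$ as $m\to\infty$. We take the $N$ channels so high that $|\gamma|<1/2$.

By the Bessel asymptotics, $rK_{m_0}(\kappa r)J_j(sr)H_m^{(1)}(kr)$ is a nonzero multiple of $r^{-1/2}e^{-\epsilon r}(1+O(1/r))$. Its integral is a nonzero multiple of $\epsilon^{-1/2}$, plus $O(1)$. With $H_m^{(2)}$ in place of $H_m^{(1)}$, the integrand oscillates and the integral stays bounded. Hence (11) equals

$$C\epsilon^{\,n-1/2}\Big[\tfrac12t_m(\xi_+\beta_m+\xi_-\bar\beta_m)+\xi_+\gamma+o(1)\Big],\qquad C\neq0 .$$

The bracket has a nonzero limit. A smooth function cannot cancel a half-integer power, so (10) is contradicted.

### 3.5 Intensities of finite degree

**A high-frequency test.** The range of $T$, enlarged by $p$ vectors of the form $(h*\rho)u$, is closed and contains $(h*\rho)u$ for every $h\in\mathcal H$. By (d) and the Hahn–Banach theorem, it contains $F_su$ for every real $s$.

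Let $s\to\infty$ through values with $c_d(s)\ne0$. Divide $F_s$ by $(2\pi s)^{-1/2}\max_j|c_j(s)|$ and call the result $\tilde F_s$. It is $O(r^{-1/2})$, so $\tilde F_su$ is bounded in $\mathcal E$. The open mapping theorem gives solutions of

$$(A-V)v=\Phi u+\Omega'Lu,\qquad\Phi=\tilde F_s+R*\rho'+h*\rho-\lambda',\qquad\rho'=2\mathrm{Re}(\bar uv).$$

Here $v$ is bounded in the graph norm, $\lambda'$ and $\Omega'$ are bounded, and $h$ is bounded in a fixed finite-dimensional space. Both $\rho'$ and the real function $\Phi$ have degree at most $d$.

The following estimates are meant in the sense of distributions on $r>0$. The equation for $v$ bounds $\rho'$ in $H^2$. Since $\hat R\to0$ at infinity, it follows that $e^{-isr}R*\rho'=o(s^{-2})$. Bounded families of smooth functions become $O(s^{-\infty})$ after multiplication by $e^{-isr}$. Thus

$$\Gamma:=e^{-isr}\Phi=r^{-1/2}\sum_{|j|\le d}p_j\big(1+O(1/s)\big)e^{ij\theta}+o(s^{-2}),\qquad\max|p_j|=1,$$

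where the numbers $p_j$ depend on $s$.

With $D=2\partial_r+1/r$, the function $y=e^{-isr}v$ satisfies

$$s^2y=\Gamma u+isDy-(A-V)y+O(s^{-\infty}).$$

Iteration gives

$$s^2y=\Gamma u+is^{-1}D(\Gamma u)-s^{-2}(D^2+A-V)(\Gamma u)+O(s^{-3}).$$

The same expansion holds for $e^{-isr}\bar v$, with $u$ and $A$ conjugated. Multiplying the two expansions by $\bar u$ and $u$ and adding, we obtain

$$s^2e^{-isr}\rho'=2\rho\Gamma+2is^{-1}(\rho D\Gamma+\rho_r\Gamma)+s^{-2}\mathcal B\Gamma+O(s^{-3}),\tag{12}$$

for a fixed differential operator $\mathcal B$. For radial $\Gamma$, Eq. (2) and the identity $2\mathrm{Re}(\bar uu_{rr})=\rho_{rr}-2|u_r|^2$ show that $\mathcal B\Gamma-8|u_r|^2\Gamma$ has degree at most $d$.

Let $\Pi$ project onto the harmonics $|j|>d$. It annihilates the left side of (12). It also annihilates the first two terms on the right when $\Gamma$ is radial. Apply $\Pi$, divide by $\varpi=s^{-2}+\max_{j\ne0}|p_j|$, and pass to a subsequence. The limit is

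$$\Pi\big[\rho\,Q_0(\theta)+4\vartheta p_0|u_r|^2\big]=0 .$$

Here $\vartheta=\lim s^{-2}/\varpi$, the number $p_0$ now denotes its limit, and $Q_0=\lim\varpi^{-1}\sum_{j\ne0}p_je^{ij\theta}$.

If $\vartheta=0$, then $Q_0$ is nonzero and has mean zero. An extreme harmonic of $\rho Q_0$ then survives $\Pi$, which is impossible. So $\vartheta>0$, and consequently $|p_0|=1$. Therefore

$$\deg\big(|u_r|^2-Q(\theta)\rho\big)\le d\tag{13}$$

for a trigonometric polynomial $Q$ of degree at most $d$ that does not depend on $r$.

**No soliton satisfies (13).** The potential $V$ has degree at most $d$. By (b), the numbers $a_m=\|\langle x\rangle^{-1}u_m\|$ obey

$$a_m\le C|m|^{-1/2}\sum_{|j|\le d}a_{m-j}$$

for large $|m|$. They therefore decay faster than any exponential. By the radial equation, so do $u_m(r)$ and $u_m'(r)$ for each $r>0$. Thus the flux $S=\mathrm{Im}(\bar u\nabla u)$ is an entire function of $\theta$. Its polar components satisfy

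$$S_r^2=\rho|u_r|^2-\tfrac14\rho_r^2,\qquad\mathrm{div}\,S=\tfrac12\Omega\rho_\theta,\qquad\rho\,\mathrm{curl}\,S=\nabla\rho\times S,\tag{14}$$

$$|S|^2=(V-\lambda)\rho^2+\Omega r\rho S_\theta+\tfrac12\rho\Delta\rho-\tfrac14|\nabla\rho|^2.\tag{15}$$

The divergence identity and (15) are the imaginary and real parts of (2) multiplied by $\bar u$. The other two identities hold for any smooth $u$.

By (13), $S_r^2$ has degree at most $3d$, and its coefficient of $e^{3id\theta}$ is $Q_d\rho_d^2$. Being entire, $S_r$ has degree at most $3d/2$. The divergence identity gives the same bound for $S_\theta$. By (15), the coefficient of $e^{3id\theta}$ in $|S|^2$ is then $V_d\rho_d^2$.

The response is nonzero by (7) and the virial identity. Its transform $\hat R$ is analytic and nonnegative, hence positive almost everywhere. So $\int V_d\bar\rho_d\,r\,dr>0$, and $V_d\rho_d\not\equiv0$. In particular $d$ is even.

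Take a maximal interval on which $\rho_d\ne0$, chosen so that $V_d\not\equiv0$ there. Write the coefficients of $e^{3id\theta/2}$ in $S_r$ and $S_\theta$ as $c\rho_d$ and $iY(r)\rho_d$. The factor $c$ is constant, because $c^2=Q_d$. The top harmonics of (14) and (15) give

$$c\,(r\rho_d)'=\tfrac{3d}2\,Y\rho_d,\qquad(rY)'=\tfrac d2\,c,\qquad V_d=c^2-Y^2 .$$

If $c=0$, then $Y=0$ and $V_d=0$, contrary to the choice of interval. If $c\ne0$, integration gives

$$r\rho_d=C_1r^{3d^2/4}e^{-C_2/r},\qquad C_1\ne0.$$

This has no positive zero, so the interval extends to infinity. There the formula contradicts the decay of $\rho$. The Proposition is proved. ∎

### 3.6 Counting the exceptional responses

Let $\mathcal P_{n,d}$ be the set of solutions $(R,u,\lambda,\Omega)$ of (2) such that

- $R\in\mathcal K$ and $\deg\rho\le d$;
- $|\lambda|\le n$ and $1/n\le\Omega\le n$;
- $|\partial^\beta u|\le ne^{-r/n}$ for $|\beta|\le3$.

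The functions obeying the last bound form a compact set in the $C^2$ norm with weight $e^{r/2n}$, and we use this topology. We take $\eta=\min(\mu,1/n)/4$.

Fix a point of $\mathcal P_{n,d}$ at which $\rho$ has degree exactly $d\ge1$, and let $q=\dim\ker T$. Choose a bounded linear map $\ell:\mathcal Z\times\mathbb R^2\to\mathbb R^q$ that is injective on $\ker T$. By the Proposition, we can choose $q+1$ of the Gaussians $h_l$ that are independent modulo $\mathcal H_u$.

We claim that the point has a closed neighborhood $\mathcal U$ in $\mathcal P_{n,d}$ with the following property. If two points of $\mathcal U$ have responses differing by a combination $\sum t_lh_l$ of these Gaussians, then

$$|t|\le C\,|\ell(u_1-u_2,\lambda_1-\lambda_2,\Omega_1-\Omega_2)|.\tag{16}$$

Otherwise there are pairs converging to the given point with $t\neq0$ and $|\ell(\cdots)|=o(|t|)$. Subtract their equations and divide by

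$$|t|+\|u_1-u_2\|_{\mathcal Z}+|\lambda_1-\lambda_2|+|\Omega_1-\Omega_2|.$$

By (7), the normalized difference of profiles is bounded in $\mathcal Y$, so a subsequence converges in $\mathcal Z$. The limit $(h,v,\lambda',\Omega')$ is nonzero and satisfies

$$\deg\mathrm{Re}(\bar uv)\le d,\qquad T(v,\lambda',\Omega')=(h*\rho)u,\qquad\ell(v,\lambda',\Omega')=0.$$

The choice of the Gaussians gives $h=0$. The choice of $\ell$ then gives $(v,\lambda',\Omega')=0$, a contradiction.

Let $\mathcal N$ be the set of responses that occur in $\mathcal U$. It is closed, by compactness. By (16), for any $R'$ the set $\{t\in\mathbb R^{q+1}:R'+\sum t_lh_l\in\mathcal N\}$ is a Lipschitz image of a subset of $\mathbb R^q$. It therefore has measure zero.

Adding Gaussians with positive coefficients preserves $\mathcal K$, so $\mathcal N$ is nowhere dense. By Fubini's theorem, $\mathcal N$ also has probability zero when the coefficients of the $h_l$ are independent and have densities. Each $\mathcal P_{n,d}$ is separable, so countably many such neighborhoods cover all spiraling solitons.

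Finally, rescaling $x$, $z$ and $\psi$ maps solitons for $R$ to solitons for $aR(\cdot/b)$, with $a,b>0$. We arrive at the following conclusion.

**Theorem 2.** *(i) The responses in $\mathcal K$ that support no spiraling soliton contain a dense $G_\delta$ set.*

*(ii) Let $R_0\in\mathcal K$, and let $A_l$ be independent and uniform on $[0,\varepsilon_l]$, where $\varepsilon_l>0$ and $\sum\varepsilon_l<\infty$. With probability one, the response*

$$R=R_0+\sum_lA_l\exp(-r^2/2b_l^2)$$

*supports no spiraling soliton.*

*In both cases the conclusion holds simultaneously for all powers, all nonzero rotation velocities and all rescalings $aR(\cdot/b)$, hence for every degree of nonlocality.*

In particular, $R_0$ may be the Gaussian response of [3], with all $b_l$ arbitrarily close to its width and $\sum\varepsilon_l$ arbitrarily small.

## 4. Physical explanation of the formation and loss of spiraling solitons

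In the laboratory frame, the $m$th harmonic of a rotating beam has propagation constant $\lambda-\Omega m$. It is guided only if this number is positive, so every harmonic with $m>\lambda/\Omega$ can radiate. Pairing (2) with the free waves shows that a soliton must satisfy

$$\int_0^\infty J_m(k_mr)\,(Vu)_m\,r\,dr=0\qquad\text{for all }m>\lambda/\Omega.\tag{17}$$

A Gaussian trial function balances the two widths of the beam, but it does not test these conditions. Nor can it move OAM into a distant weak ring, which is the deformation that lowers the Hamiltonian in Section 3.1.

The medium of Section 2 responds to only one spatial frequency. At the depth $g_*$, the elliptic part of the intensity has no component at that frequency. The waveguide stays round, as it does in the Snyder–Mitchell model, and the spot rotates by the beating of two guided modes. Only the harmonics 0 and 2 occur in $Vu$, so all of (17) holds at once.

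An exponentially decaying response is sensitive to almost every spatial frequency, and this cancellation is not available. Theorem 2 shows that no other cancellation replaces it generically. The radiation may nevertheless be very weak. The theorem is therefore compatible with the long, apparently steady propagation seen in simulations [3,5–7].

## 5. Conclusion

Exact spiraling elliptic solitons exist in an isotropic nonlocal medium with the bounded, decaying response $J_0(r)$. Among positive-definite, exponentially decaying responses, those that support any spiraling soliton form a meagre set. They also have probability zero in random families arbitrarily close to the Gaussian. The variational beams of [3] therefore cannot correspond to exact solitons that persist under small changes of the response, at any degree of nonlocality.

Theorem 2 concerns exponentially localized beams, and it does not decide any single prescribed response, including the pure Gaussian. We have not determined the dynamical stability of the solitons (5).
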